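\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\ev}{ev}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the parameters of codes\\ on minimal Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
J. Nardi determined the dimension and the minimum distance of the code obtained by evaluating all polynomials of a given bidegree at the $\F_q$-rational points of a minimal Hirzebruch surface $\mathcal{H}_\eta$. We give an elementary proof of these results, for every bidegree and every $q$. Both parameters are read off from one triangular basis, built from a binary form of degree $\eta$ without rational zeros.
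\end{abstract}

\section*{Introduction}

Hirzebruch surfaces are among the few surfaces whose evaluation codes have exactly known parameters. \emph{Toric codes} on them, which use only the points of the torus, go back to J. P. Hansen \cite{HanToric}. \emph{Projective codes}, which use all rational points, were studied by A. Couvreur and I. Duursma \cite{CD} on $\PP^1\times\PP^1$, and by C. Carvalho and V. G. L. Neumann \cite{CN} on rational scrolls. J. Nardi \cite{Nardi} then treated the codes $C_\eta(\delta_T,\delta_X)$ of arbitrary bidegree on the minimal surfaces $\mathcal{H}_\eta$, $\eta\neq1$, without assuming that the evaluation map is injective.

The proof in \cite{Nardi} constructs a projection along the kernel of the evaluation map and deduces a Gr\"obner basis of the ideal of the rational points. It then bounds weights by working in a large auxiliary bidegree, minimizes the bound case by case, and looks for an extremal word in each case. This method was extended to other toric varieties in \cite{NardiToric} and applied to weighted projective planes in \cite{CNS}. The ideal itself was computed by M. \c{S}ahin \cite{Sahin}. Closest to our point of view is the work of A. Barraud \cite{Barraud}, who writes the code as a sum of tensor products involving projective Reed--Solomon codes, and uses this to compute its dimension and its dual.

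\medskip

In this paper we reprove the two main theorems of \cite{Nardi}. Throughout, $\eta\in\N\setminus\{1\}$, and $(\delta_T,\delta_X)\in\Z\times\N$ satisfies $\delta:=\delta_T+\eta\delta_X\geq0$. Let $\Mon(\delta_T,\delta_X)$ be the set of monomials of this bidegree in $T_1,T_2,X_1,X_2$ (see Section \ref{secdef}). Write $M\equiv M'$ when two of them give the same codeword, and consider the condition
\begin{equation}\tag{H}\label{H}
\eta\geq2,\qquad \delta_T<0,\qquad \eta\mid\delta_T,\qquad q\leq\delta_X+\frac{\delta_T}{\eta}.
\end{equation}

\begin{theo}[Nardi]\label{DIM}
Put $\epsilon=1$ if \eqref{H} holds and $\epsilon=0$ if it does not. Then
\[\dim C_\eta(\delta_T,\delta_X)=\#\left(\Mon(\delta_T,\delta_X)/\equiv\right)-\epsilon.\]
\end{theo}

Call a monomial \emph{reduced} if it is divisible neither by $T_1T_2^q$ nor by $X_1X_2^q$. Let $\Delta^*(\delta_T,\delta_X)$ be the set of reduced monomials of bidegree $(\delta_T,\delta_X)$, and let $\Delta^*(\epsilon_T,\epsilon_X)_M$ be the set of multiples of $M$ in $\Delta^*(\epsilon_T,\epsilon_X)$.

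\begin{theo}[Nardi]\label{DIST}
For all integers $\epsilon_T,\epsilon_X\geq q$, the code $C_\eta(\delta_T,\delta_X)$ has minimum distance
\[d_\eta(\delta_T,\delta_X)\geq\min_{M\in\Delta^*(\delta_T,\delta_X)}\#\Delta^*(\epsilon_T,\epsilon_X)_M,\]
with equality as soon as $\epsilon_T\geq\delta+q$ and $\epsilon_X\geq\delta_X+q$.
\end{theo}

We also recover the closed formulae for both parameters (Propositions \ref{dimcode} and \ref{distance}).

\medskip

Everything follows from Proposition \ref{key}, which gives the \emph{exact} least weight of a polynomial with a prescribed leading monomial $M$, together with a product $F_M$ of that weight. The products $F_M$ form a basis of the space of polynomials. Those of weight zero span the kernel of the evaluation map, and the others give a basis of the code that contains a word of minimum weight. No Gr\"obner basis or auxiliary bidegree is needed for this, and neither the sign of $\delta_T$ nor the size of $q$ plays any role. The only facts we take for granted are that a non-zero polynomial of degree $j$ has at most $j$ roots, and that $\F_q$ has irreducible polynomials of every positive degree.

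On an affine grid this scheme is classical. Bounding a weight through the leading coefficient, one variable at a time, is the argument of J. T. Schwartz \cite{Schwartz} and gives a case of the footprint bound \cite{GH}. That bound is attained by products of linear factors; see for instance \cite{Geil}, and \cite{CLMS} for the resulting codes. Reduced monomials on projective spaces appear in \cite{BDG}. What we add is the observation that the scheme works on the whole of $\mathcal{H}_\eta(\F_q)$ if the factors $X_2-\xi T_1^\eta X_1$ used in \cite{Nardi} are replaced by $X_2-\xi gX_1$, where $g(T_1,T_2)$ is a form of degree $\eta$ with no rational zero. The curves defined by the former all pass through one rational point, whereas no two curves defined by the latter share a rational point. Such a form $g$ exists exactly when $\eta\neq1$.

\section{Evaluation codes on Hirzebruch surfaces}\label{secdef}

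We keep the conventions of \cite{Nardi}. The surface $\mathcal{H}_\eta$ is the quotient of $(\mathbb{A}^2\setminus\{0\})^2$ by the action
\[(\lambda,\mu)\cdot(t_1,t_2,x_1,x_2)=(\lambda t_1,\lambda t_2,\mu\lambda^{-\eta}x_1,\mu x_2)\]
of $\mathbb{G}_m^2$. Its $(q+1)^2$ rational points are represented by the elements of $L\times L$, where
\[L=\{(1,a)\mid a\in\F_q\}\cup\{(0,1)\}.\]

A monomial $M$ will always be written $M=T_1^{c_1}T_2^{c_2}X_1^{d_1}X_2^{d_2}$. Its \emph{bidegree} is $(c_1+c_2-\eta d_1,\,d_1+d_2)$. Thus $M\in\Mon(\delta_T,\delta_X)$ if and only if
\begin{equation}\label{bideg}
d_1+d_2=\delta_X\quad\text{and}\quad c_1+c_2=\delta_T+\eta d_1=\delta-\eta d_2.
\end{equation}
Let $R(\delta_T,\delta_X)$ be the $\F_q$-span of these monomials. The code $C_\eta(\delta_T,\delta_X)$ consists of the words
\[\ev(F)=\bigl(F(t,x)\bigr)_{(t,x)\in L\times L},\qquad F\in R(\delta_T,\delta_X).\]
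The \emph{weight} of $F$ is the number of non-zero coordinates of $\ev(F)$, and $d_\eta(\delta_T,\delta_X)$ is the least positive weight.

\begin{remark}
The set $\Delta^*(\delta_T,\delta_X)$ of the introduction is the one defined in \cite[\S2.2--2.3]{Nardi}. The definition there requires ``$c_2<q$ or $c_1=0$'' and ``$d_2<q$ or $d_2=A$'', where $A=\delta_X$ if $\delta_T\geq0$ and $A=\delta/\eta$ otherwise, and it discards the monomial with $d_2=A$ under \eqref{H}. If $\delta_T\geq0$, then $d_2=A$ means $d_1=0$. If $\delta_T<0$, then $d_1$ is never zero, and $d_2=A\geq q$ occurs only for the discarded monomial. In both cases the second requirement becomes ``$d_2<q$ or $d_1=0$''.
\end{remark}

\section{Weights and leading monomials}\label{seckey}

\begin{notation}
For $i,j\in\N$ and for a monomial $M$, set
\[w(i,j)=\max(q-j,0)+\one_{i=0},\qquad w(M)=w(c_1,c_2)\,w(d_1,d_2).\]
Then $w(M)>0$ if and only if $M$ is reduced. Fix also a sequence $\xi_1,\xi_2,\dots$ in $\F_q$ whose first $q$ terms are distinct.
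\end{notation}

\subsection{On the projective line}

We say that a binary form has \emph{type} $(i,j)$ if it can be written $\sum_{k=0}^{j}\lambda_kU_1^{i+j-k}U_2^k$ with $\lambda_k\in\F_q$ and $\lambda_j\neq0$.

\begin{lemma}\label{line}
A form $f$ of type $(i,j)$ is non-zero at $w(i,j)$ or more points of $L$. The number is exactly $w(i,j)$ if $f=U_1^i\prod_{k=1}^j(U_2-\xi_k\gamma U_1)$ with $\gamma\in\F_q^\times$.
\end{lemma}

\begin{proof}
We have $f(0,1)\neq0$ if and only if $i=0$. The polynomial $f(1,U)$ has degree $j$, so it has at most $\min(j,q)$ distinct roots in $\F_q$. For the given product it has exactly that many.
\end{proof}

\subsection{On the surface}

By \eqref{bideg}, an element of $\Mon(\delta_T,\delta_X)$ is determined by $(d_2,c_2)$. We order these monomials by comparing first $d_2$ and then $c_2$. The \emph{leading monomial} of a non-zero $F\in R(\delta_T,\delta_X)$ is the largest one that occurs in $F$.

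Fix a form $g\in\F_q[T_1,T_2]$ of degree $\eta$ with no zero on $L$. For $\eta=0$ take $g=1$. For $\eta\geq2$ take $g=T_1^\eta\,p(T_2/T_1)$, where $p$ is irreducible of degree $\eta$.

\begin{definition}
To a monomial $M$ we attach the polynomial
\[F_M=\left(T_1^{c_1}\prod_{k=1}^{c_2}(T_2-\xi_kT_1)\right)\left(X_1^{d_1}\prod_{k=1}^{d_2}(X_2-\xi_k\,g\,X_1)\right).\]
\end{definition}

Since $gX_1$ and $X_2$ both have bidegree $(0,1)$, the polynomial $F_M$ is homogeneous of the same bidegree as $M$. Its leading monomial is $M$.

\begin{prop}\label{key}
Let $M\in\Mon(\delta_T,\delta_X)$. Every $F\in R(\delta_T,\delta_X)$ with leading monomial $M$ has weight at least $w(M)$, and $F_M$ has weight exactly $w(M)$.
\end{prop}

\begin{proof}
Write $F=\sum_{k=0}^{d_2}f_k(T_1,T_2)X_1^{\delta_X-k}X_2^k$. The form $f_{d_2}$ has type $(c_1,c_2)$, so by Lemma \ref{line} it is non-zero at $w(c_1,c_2)$ or more points $t\in L$. For each such $t$, the form $F(t,X_1,X_2)$ has type $(d_1,d_2)$, so it is non-zero at $w(d_1,d_2)$ or more points $x\in L$.

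By the same lemma, the first factor of $F_M$ is non-zero at exactly $w(c_1,c_2)$ points $t$. For every $t\in L$, the second factor is non-zero at exactly $w(d_1,d_2)$ points $x$, because $\gamma=g(t)\neq0$.
\end{proof}

\begin{corollary}\label{param}
We have
\[\dim C_\eta(\delta_T,\delta_X)=\#\Delta^*(\delta_T,\delta_X)\quad\text{and}\quad d_\eta(\delta_T,\delta_X)=\min_{M\in\Delta^*(\delta_T,\delta_X)}w(M).\]
\end{corollary}

\begin{proof}
The family $(F_M)$ is triangular with respect to the monomials, so it is a basis of $R(\delta_T,\delta_X)$. If $M$ is not reduced, then $F_M$ has weight $0$. Hence the words $\ev(F_M)$ with $M$ reduced span the code. A non-trivial linear combination of these $F_M$ has a reduced leading monomial $M'$, so its weight is at least $w(M')>0$. This proves both that the words are independent and that $d_\eta(\delta_T,\delta_X)$ is at least the stated minimum. The minimum is the weight of one of the $F_M$.
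\end{proof}

Both parameters are now known. The remaining work consists in counting monomials, in order to put Corollary \ref{param} in the forms stated in \cite{Nardi}.

\section{Dimension of $C_\eta(\delta_T,\delta_X)$}

\subsection{Proof of Theorem \ref{DIM}}

Two distinct reduced monomials are inequivalent, since their difference has positive weight by Proposition \ref{key}. By Corollary \ref{param}, it is therefore enough to show that exactly $\epsilon$ classes contain no reduced monomial.

Let $M$ be the least element of such a class. Positive exponents that are congruent modulo $q-1$ define the same power function on $\F_q$. So $T_1T_2^q\nmid M$, as otherwise $M\cdot(T_1/T_2)^{q-1}$ would be a smaller element of the class. Hence $X_1X_2^q\mid M$. If $\eta=0$ or if some $T_i$ divides $M$, then $M\cdot(T_i^\eta X_1/X_2)^{q-1}$ is again a smaller element of the class. We are left with
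\[\eta\geq2,\qquad M=X_1^{d_1}X_2^{d_2},\qquad d_1\geq1,\qquad d_2\geq q.\]
By \eqref{bideg} we have $d_1=-\delta_T/\eta$, so such a monomial is unique, and it exists if and only if \eqref{H} holds. When it exists, it is not reduced, and it is alone in its class because every other element of $\Mon(\delta_T,\delta_X)$ vanishes at $(1,0,1,1)$ or at $(0,1,1,1)$. \qed

\begin{remark}
The hypothesis $\eta\neq1$ cannot be dropped. Let $\eta=1$, $\delta_T<0$ and $\delta\geq2q-1$. The lower bound of Proposition \ref{key} does not use $g$, so the $q(q+1)$ reduced monomials are still pairwise inequivalent, and $X_1^{-\delta_T}X_2^{\delta}$ forms one more class. But every codeword vanishes where $x_1=0$, so the dimension is at most $q(q+1)$.
\end{remark}

\subsection{Closed formulae for the dimension}

By \eqref{bideg}, the set of values taken by $d_2$ on $\Delta^*(\delta_T,\delta_X)$ is
\[\mathcal{A}=\{a\in\N\mid a\leq\delta_X,\ \eta a\leq\delta,\text{ and }(a<q\text{ or }a=\delta_X)\}.\]
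For $\eta\geq2$ we put $s=(\delta-q)/\eta$, so that $\delta-\eta a\geq q$ if and only if $a\leq s$.

\begin{prop}\label{dimcode}
We have
\[\dim C_\eta(\delta_T,\delta_X)=\sum_{a\in\mathcal{A}}\bigl(\min(\delta-\eta a,q)+1\bigr).\]
For $\eta=0$ this sum is $(\min(\delta_T,q)+1)(\min(\delta_X,q)+1)$. For $\eta\geq2$ it is
\[(q+1)(\tilde s+1)+(m-\tilde s)\left(\delta+1-\eta\,\frac{m+\tilde s+1}{2}\right)+h,\]
where $m=\min(\delta_X,\lfloor\delta/\eta\rfloor,q-1)$, $\tilde s=\max(-1,\min(\lfloor s\rfloor,m))$, and $h$ equals $\min(\delta_T,q)+1$ if $\delta_T\geq0$ and $\delta_X\geq q$, and $0$ otherwise.
\end{prop}

\begin{proof}
There are $\min(n,q)+1$ pairs $(c_1,c_2)$ of sum $n$ with $c_2<q$ or $c_1=0$. Together with Corollary \ref{param}, this gives the sum. For $\eta=0$, it has $\min(\delta_X,q)+1$ equal terms. For $\eta\geq2$, the terms with $0\leq a\leq\tilde s$ equal $q+1$, and those with $\tilde s<a\leq m$ equal $\delta+1-\eta a$. The only other possible index is $a=\delta_X\geq q$, which accounts for $h$.
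\end{proof}

\section{Minimum distance of $C_\eta(\delta_T,\delta_X)$}

\subsection{Proof of Theorem \ref{DIST}}

Fix $i,j\in\N$ and $n\geq q$. A pair $(i',j')$ of sum $n$ with $i'\geq i$, $j'\geq j$ and $w(i',j')>0$ belongs to the list
\[(n-k,k)\ \text{ for } j\leq k<q,\qquad\text{and}\qquad(0,n)\ \text{ if } i=0.\]
This list has $w(i,j)$ entries, and all of them satisfy the conditions when $n\geq q+i+j$.

Let $M\in\Delta^*(\delta_T,\delta_X)$. An element of $\Delta^*(\epsilon_T,\epsilon_X)_M$ is given by such a pair $(d_1',d_2')$ for $(i,j,n)=(d_1,d_2,\epsilon_X)$, followed by such a pair $(c_1',c_2')$ for $(i,j,n)=(c_1,c_2,\epsilon_T+\eta d_1')$. Therefore
\[\#\Delta^*(\epsilon_T,\epsilon_X)_M\leq w(M).\]
Since $d_1+d_2=\delta_X$ and $c_1+c_2\leq\delta$, equality holds when $\epsilon_X\geq q+\delta_X$ and $\epsilon_T\geq q+\delta$. The theorem now follows from Corollary \ref{param}. \qed

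\subsection{Closed formulae for the minimum distance}

\begin{prop}\label{distance}
We have
\[d_\eta(\delta_T,\delta_X)=\begin{cases}
\max(q-\delta_X+1,1)\max(q-\delta_T+1,1)&\text{if }\eta=0\text{ or }q\leq\delta_T,\\[2pt]
\max\left(q-\left\lfloor\frac{\delta-q}{\eta}\right\rfloor,1\right)&\text{if }\eta\geq2\text{ and }\delta_T<q\leq\delta,\\[4pt]
(q+\one_{\delta_X=0})(q-\delta+1)&\text{if }\eta\geq2\text{ and }\delta<q.
\end{cases}\]
\end{prop}

\begin{proof}
The definition of $w$ gives
\begin{equation}\label{least}
w(i,j)\geq w(0,i+j)=\max(q-i-j+1,1)\quad\text{whenever } w(i,j)>0.
\end{equation}
So the minimum in Corollary \ref{param} may be taken over the monomials with $c_1=0$. That is, $d_\eta(\delta_T,\delta_X)=\min_{a\in\mathcal{A}}u_av_a$, where
\[u_a=w(\delta_X-a,a)\geq\max(q-a,1),\qquad v_a=\max(q-\delta+\eta a,0)+1.\]

In the first case, $v_a=\max(q-\delta_T+1,1)$ for all $a\in\mathcal{A}$. Moreover $\delta_X\in\mathcal{A}$, and $u_a$ is least at $a=\delta_X$ by \eqref{least}.

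In the second case, $v_a-1=\eta\max(a-s,0)\geq a-s$, whence
\[u_av_a\geq u_a+v_a-1\geq q-s.\]
The positive integer $u_av_a$ is thus at least $\max(q-\lfloor s\rfloor,1)$. As $0\leq s<\delta_X$, the index $a=\min(\lfloor s\rfloor,q-1)$ lies in $\mathcal{A}$ and has $u_a=q-a$ and $v_a=1$, so it gives equality.

In the third case, the stated value is $u_0v_0$. If $\delta_X=0$, then $\mathcal{A}=\{0\}$. Otherwise $u_0=q$, and since $v_a=v_0+\eta a\leq q+1\leq\eta q$ for $a\in\mathcal{A}$, we get
\[u_av_a\geq(q-a)v_a=qv_0+a(\eta q-v_a)\geq u_0v_0.\qedhere\]
\end{proof}

\begin{remark}
These are the formulae of \cite[\S4.2]{Nardi}, where for $\eta\geq2$ the range $\delta_T<q\leq\delta/(\eta+1)$ is grouped with $q\leq\delta_T$ instead. In that range $\delta_X>s\geq q$, and both versions give the value $1$. In the rest of our second case $s<q$, and the value is $q-\lfloor s\rfloor$.
\end{remark}

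\begin{example}
Take $q=3$, $\eta=2$ and $(\delta_T,\delta_X)=(-1,3)$. Then $\delta=5$, $s=1$ and $\mathcal{A}=\{0,1,2\}$, so the code has dimension $4+4+2=10$ and minimum distance $2$. With $g=T_1^2+T_2^2$ and $\xi_1=1$, the monomial $M=T_2^3X_1^2X_2$ gives
\[F_M=(T_2^3-T_1^2T_2)\,X_1^2\,\bigl(X_2-(T_1^2+T_2^2)X_1\bigr),\]
which is non-zero only at $(0,1,1,0)$ and $(0,1,1,2)$.
\end{example}

\section{Rational points of curves on Hirzebruch surfaces}

As observed in \cite{Nardi}, the minimum distance controls the curves that miss at least one rational point of the surface. Our basis provides extremal curves of the same shape in every bidegree.

\begin{corollary}
If $F\in R(\delta_T,\delta_X)$ does not vanish on all of $\mathcal{H}_\eta(\F_q)$, then the curve $F=0$ has at most $(q+1)^2-d_\eta(\delta_T,\delta_X)$ rational points. The bound is attained by a curve whose components are fibres and sections of the ruling $\mathcal{H}_\eta\to\PP^1$.
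\end{corollary}

\begin{proof}
The bound restates the definition of the minimum distance. By Corollary \ref{param} and Proposition \ref{key}, it is attained by some $F_M$. The factors $T_1$ and $T_2-\xi_kT_1$ define fibres, and the factors $X_1$ and $X_2-\xi_kgX_1$ define sections.
\end{proof}

\end{document}
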